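# Nuclear stability and dark-matter induced neutron-antineutron oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Brugeat and Smith showed that the QCD axion cannot drive observable $n-\bar n$ oscillations, but left a resonant signal open for generic scalars and axion-like particles. We extend their obstruction to light dark matter of spin zero or one, whether or not it is a Goldstone boson. Any local vertex through which the halo converts a free neutron also lets a bound neutron radiate the dark particle. We derive a lower bound on this emission rate in the optical model and compare it with Super-Kamiokande data. For a scalar of mass $1\,\mu$eV, the induced mixing must be below about $10^{-27}$ eV, twelve orders of magnitude under the previous limit. For pseudoscalar, derivative and vector couplings, it must be below about $10^{-41}$ eV. For any magnetic field configuration, a next-generation beam then yields less than one dark-matter induced antineutron if the mass exceeds 13 neV. Below that mass, a sum rule limits the total range that can be scanned for a linear coupling to $10^{-11}$ eV, and a uniform field sweep attains this limit.

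## 1 Introduction

A light dark matter field coupled to a $\Delta\mathcal B=2$ operator acts on neutrons as an oscillating Majorana mass, $\varepsilon_0\sin(m_\phi t)$. Brugeat and Smith [1] pointed out that a magnetic field can bring the $n-\bar n$ splitting into resonance with this oscillation. The ILL search [2] was performed far from such a resonance, and they found that it only requires $\varepsilon_0\lesssim10^{-15}$ eV at $m_\phi=1\,\mu$eV.

Their main result is that the QCD axion cannot use this freedom. Its couplings come with axionless $\Delta\mathcal B=2$ effects, from which they obtain $\varepsilon_0\lesssim10^{-36}$ eV. This argument relies on the Peccei-Quinn symmetry. It does not apply to a generic scalar, or to an axion-like particle (ALP) with only a derivative coupling, and both were proposed as experimental targets.

Here we give an obstruction that needs no symmetry. It comes from two processes in nuclei:

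- The halo field is essentially static on nuclear time scales. The Super-Kamiokande limit on constant mixing [3] therefore applies to its root mean square (rms) value.
- A bound neutron can turn into an antineutron by emitting the dark particle, even when no halo is present. This measures the coupling itself. It is the stronger constraint whenever the halo amplitude $\sqrt\rho/m_\phi$ is below a few MeV. At $m_\phi=1\,\mu$eV, that amplitude is only 2 keV.

Both processes have been studied in other settings. Nuclear decay through constant mixing was calculated in the optical model in Refs. [4,5]. A baryonic majoron was introduced in Ref. [6], and Berezhiani [7] proposed its emission in intranuclear $n\to\bar n$ transitions. His rough estimate, $10^{-30}$ for the limit on a scalar Yukawa coupling, is the closest precursor of this work, and we confirm its size. Other decays into light particles carrying baryon number are discussed in Ref. [8].

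What we add is a lower bound on the emission rate that covers derivative, vector and non-linear couplings, and its translation into a limit on every free-neutron experiment. Under the assumptions of Sec. 2.3, the rms value $\varepsilon$ of the time-dependent mixing obeys

$$
\varepsilon<\begin{cases}
\dfrac{1.4\times10^{-24}\ \text{eV}}{\sqrt{1+(m_\phi/0.6\ \text{neV})^2}} & \text{spin 0, scalar coupling},\\[2ex]
1.5\times10^{-44}\ \text{eV} & \text{spin 0, pseudoscalar or derivative coupling},\\[1ex]
1.2\times10^{-41}\ \text{eV} & \text{spin 1}.
\end{cases}\tag{1}
$$

Section 2 defines the couplings. Section 3 bounds the nuclear response from below, and Sec. 4 derives the resulting constraints. Section 5 treats free neutrons in arbitrary external fields. These ingredients are combined in Sec. 6, where we also return to the QCD axion.

## 2 Baryonic dark matter couplings

### 2.1 Effective Lagrangian and halo field

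The vector and tensor $\Delta\mathcal B=2$ bilinears vanish identically, which leaves

$$
\mathcal L_{\Delta\mathcal B=2}=-\frac12\left(S\,\bar n^{\rm C}n+P\,\bar n^{\rm C}i\gamma^5n+X_\mu\,\bar n^{\rm C}\gamma^\mu\gamma^5n\right)+h.c.\tag{2}
$$

For a real spin-zero field $\phi$, we let $S=f(\phi)$, $P=P(\phi)$ and $X_\mu=\partial_\mu G(\phi)$, with arbitrary smooth complex functions. This includes the linear couplings and the exponential axion couplings of Ref. [1]. For a massive vector, we take $X_\mu=g\,m_\phi V_\mu$.

As usual, the halo is a stationary, homogeneous Gaussian random field [9], with averages denoted by $\langle\cdots\rangle$. For a non-relativistic halo,

$$
\langle\phi^2\rangle=\frac{\rho}{m_\phi^2},\qquad\langle\dot\phi^2\rangle=\rho,\qquad\langle|\nabla\phi|^2\rangle=v_{DM}^2\,\rho,\qquad\langle\mathbf V^2\rangle=\frac{\rho}{m_\phi^2}.\tag{3}
$$

We use $\rho=0.4$ GeV/cm$^3$, so that $\sqrt\rho=1.75\times10^{-3}$ eV$^2$, and an rms speed $v_{DM}=1.2\times10^{-3}$. Since $\langle\phi\,\partial_\mu\phi\rangle=0$, the field and its derivatives at one point are independent.

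We consider $10^{-15}\ \text{eV}\lesssim m_\phi\lesssim1$ eV. The lower end ensures that a multi-year exposure covers many coherence times.

### 2.2 Pseudoscalar coupling and non-relativistic limit

First order in Eq. (2) is sufficient throughout. The coupling $P$ can then be removed by a local version of the Bogoliubov rotation of Refs. [1,10,11].

Apply $\bar n\to\bar n+c(x)\,\bar n^{\rm C}\gamma^5$ to the Dirac Lagrangian. The dipole terms do not change, because $\bar n^{\rm C}\sigma^{\mu\nu}n=\bar n^{\rm C}\sigma^{\mu\nu}\gamma^5n=0$. After an integration by parts, the kinetic and mass terms give

$$
\delta\mathcal L=\frac i2\,\partial_\mu c\;\bar n^{\rm C}\gamma^\mu\gamma^5n-m_nc\,\bar n^{\rm C}\gamma^5n+h.c.\tag{4}
$$

The choice $c=-iP/2m_n$ cancels $P$ and replaces $G$ by $G-P/2m_n$. From now on, $G$ denotes this combination. Acting on the strong interactions, the rotation also generates operators with additional hadrons, which we count as many-body operators.

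With $u(\mathbf p)\simeq(\chi,\ \boldsymbol\sigma\cdot\mathbf p\,\chi/2m_n)^T$, the amplitude $\bar u(\mathbf p')(S+X_\mu\gamma^\mu\gamma^5)u(\mathbf p)$ corresponds to the $n\to\bar n$ operator

$$
M=S-\boldsymbol\sigma\cdot\mathbf X+\frac{\{X^0,\boldsymbol\sigma\cdot\mathbf p\}}{2m_n},\tag{5}
$$

up to relative corrections of order $\mathbf p^2/m_n^2$.

### 2.3 Assumptions

The inequalities below rest on the following physical assumptions.

1. **Locality.** Equation (2) holds for boson energies up to $\Omega=100$ MeV, as it does when the mediators are heavy.
2. **One-body dominance.** Nuclear decay is described by the non-relativistic optical model, and is not cancelled by many-body $\Delta\mathcal B=2$ operators. The standard limit on constant mixing makes the same assumption [3,5]. Section 4.3 estimates the effect of relaxing it.
3. **Acceptance.** Annihilation events with an unseen boson of energy below $\Omega$ are selected with at least a fraction $\xi$ of the standard efficiency. We expect $\xi\simeq1$, since the boson removes at most about 5% of the energy, and less momentum than Fermi motion supplies. We have not simulated the detector. Numbers are quoted for $\xi=1$, and the emission limits on couplings scale as $\xi^{-1/2}$.
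4. **No screening.** The halo has the same density underground as at the neutron source. The emission limits do not need this assumption.

## 3 Nuclear response

### 3.1 Optical model

Consider a neutron in an orbital $\psi_i$ with separation energy $E_i>0$. It is converted by a perturbation $e^{i\omega t-i\mathbf k\cdot\mathbf r}\tilde M$, which removes energy $\omega\ge0$ and momentum $\mathbf k$. The antineutron moves in a central potential $-U(r)-iW(r)$, with $W>0$. Writing its wavefunction as $-e^{-i\mathbf k\cdot\mathbf r}\chi_i$, we have

$$
D_i\chi_i=\tilde M\psi_i,\qquad D_i=\frac{(\mathbf p-\mathbf k)^2}{2m_n}+E_i+\omega-U-iW.\tag{6}
$$

The antineutron is below threshold and cannot escape. The annihilation rate per neutron is

$$
\mathcal G(\omega,\mathbf k)=2\,\overline{\|W^{1/2}\chi_i\|^2},\tag{7}
$$

where the bar averages over occupied orbitals.

For $\omega=\mathbf k=0$ and $\tilde M=S$, these are the equations solved in Ref. [5]. The result for $^{16}$O is

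$$
\mathcal G(0,\mathbf 0)=|S|^2/R,\qquad R=0.517\times10^{23}\ \text{s}^{-1}=34\ \text{MeV}.\tag{8}
$$

### 3.2 Variational lower bound

At finite $\omega$, the potential is needed further below threshold, where it is less well known. We therefore look for a bound that holds for a whole class of potentials.

For any test functions $\zeta_i$, Eq. (6) gives

$$
\langle\zeta_i|\tilde M\psi_i\rangle=\langle W^{-1/2}D_i^\dagger\zeta_i\,|\,W^{1/2}\chi_i\rangle .
$$

The Cauchy-Schwarz inequality, applied to the integral and to the orbital average together, yields

$$
\mathcal G\ \ge\ \frac{2\,\Big|\overline{\langle\zeta_i|\tilde M\psi_i\rangle}\Big|^2}{\overline{\|W^{-1/2}D_i^\dagger\zeta_i\|^2}}.\tag{9}
$$

All our vertices have the form $\tilde M=M_e+M_o$, where $M_e$ is a constant spin matrix and $M_o$ changes the parity of the orbital. We choose $\zeta_i=M_e\eta_i$, where $\eta_i$ is $\psi_i$ times a radial function. Then $M_o$ drops out of the numerator. Thus no parity-odd one-body term, whatever its size, can weaken the bound.

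### 3.3 Application to oxygen

We describe the eight neutrons of $^{16}$O by closed $1s$ and $1p$ oscillator shells. The frequency $\omega_0=14$ MeV reproduces the rms radius of about 2.6 fm. With $\mathbf x=\sqrt{m_n\omega_0}\,\mathbf r$, the density is proportional to $h(x)=(1+2x^2)e^{-x^2}$.

We allow separation energies $E_{1s}\in[30,50]$ MeV and $E_{1p}\in[10,22]$ MeV, and any potential with

$$
W_1\,h(x)\le W\le W_2,\qquad0\le U\le W,\qquad W_1=80\ \text{MeV},\quad W_2=250\ \text{MeV}.\tag{10}
$$

Within these limits, the shape of the potential and its dependence on $\omega$ are arbitrary. For comparison, fits to antiprotonic atoms give central depths $U\simeq110$ MeV and $W\simeq160$ MeV [12], while the lower envelope in Eq. (10) peaks at 97 MeV.

Take $\eta_i=e^{-x^2/2}\psi_i$. This is a harmonic polynomial of degree $\ell_i$ times $e^{-x^2}$, so

$$
D_i^\dagger\eta_i=(K_i-U+iW)\eta_i-\frac{\mathbf k\cdot\mathbf p}{m_n}\eta_i,\qquad K_i=C_i-2\omega_0x^2,\tag{11}
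$$

with $C_i=E_i+(2\ell_i+3)\omega_0+\omega+k^2/2m_n$. For $k\le\omega\le\Omega$, all the $C_i$ lie in an interval $[C_-,C_+]$, where

$$
C_+=92\ \text{MeV}+\omega+\frac{k^2}{2m_n}\in[92,198]\ \text{MeV},\qquad C_-=C_+-20\ \text{MeV}.\tag{12}
$$

The two terms of Eq. (11) have opposite parity, so they do not interfere in the denominator of Eq. (9). For the first term, set $u=U/W\in[0,1]$. Then

$$
\frac{(K_i-U)^2+W^2}{W}=\frac{K_i^2}{W}+W+u(uW-2K_i).
$$

The last piece is convex in $u$, hence at most $(W-2K_i)_+$, where $z_+=\max(z,0)$. Using Eqs. (10) and (12),

$$
\frac{(K_i-U)^2+W^2}{W}\le\frac{C_+^2-4C_-\omega_0x^2+4\omega_0^2x^4}{W_1h}+W_2+(W_2-2C_-)_++4\omega_0x^2.\tag{13}
$$

The right-hand side no longer depends on the orbital. Both spin states of each spatial orbital are occupied, so the spin sum gives a factor $\frac12{\rm Tr}\,M_e^\dagger M_e$, here and in the overlap.

The spatial integrals are done in Appendix A.1. Apart from the spin factor, the overlap is $1/\sqrt6$, and the denominator is at most

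$$
Q=\frac{C_+^2-6C_-\omega_0+15\omega_0^2+4k^2\omega_0/m_n}{4W_1}+0.221\left[W_2+(W_2-2C_-)_+\right]+0.929\,\omega_0.\tag{14}
$$

After replacing the explicit $k$ by $\Omega$, this is convex in $C_+$. It equals 110.3 MeV at $C_+=92$ MeV and 155.1 MeV at $C_+=198$ MeV. Hence $Q<156$ MeV throughout. Equation (9) gives the coefficient $1/(3Q)$, and after rounding conservatively,

$$
\mathcal G(\omega,\mathbf k)\ \ge\ \frac{{\rm Tr}\,M_e^\dagger M_e}{2\Delta},\qquad\Delta=500\ \text{MeV},\qquad k\le\omega\le\Omega.\tag{15}
$$

At $\omega=0$, this lies a factor of 15 below Eq. (8). That loss is the cost of covering the whole class of Eq. (10) with one test function.

## 4 Nuclear stability

### 4.1 Induced and spontaneous transitions

We split the dark field into its halo value and its quantum fluctuation. The halo varies on scales $m_\phi\ll E_i$, so Eq. (8) applies to it at each instant. In a spin-zero nucleus, rotational invariance and parity forbid interference between uniform $S$ and $X_\mu$. Dropping the positive contribution of $X_\mu$,

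$$
\Gamma_{ind}\ge\frac{|S_0|^2+\varepsilon_S^2}{R},\qquad S_0=\langle S\rangle,\qquad\varepsilon_S^2=\langle|S-S_0|^2\rangle.\tag{16}
$$

Here $S_0$ is an ordinary constant mixing, and $\varepsilon_S$ measures the time-dependent part.

For the emission of one quantum, we insert $\delta\phi=e^{i\omega t-i\mathbf k\cdot\mathbf r}$ in Eq. (5). With $f'$ and $G'$ evaluated on the halo field,

$$
M_e=f'-iG'\left(1+\frac{\omega}{2m_n}\right)\boldsymbol\sigma\cdot\mathbf k,\qquad M_o=iG'\,\omega\,\frac{\boldsymbol\sigma\cdot\mathbf p}{m_n}.\tag{17}
$$

For non-linear $G$, there is also a vertex proportional to $G''\partial_\mu\phi$. It has zero mean at fixed $\phi$, and the rate is a positive quadratic form in the vertex. It can therefore only increase the average rate, and we drop it. The emission of several quanta leads to different final states, which also add to the rate.

Define the effective couplings

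$$
\lambda^2=\langle|f'(\phi)|^2\rangle,\qquad g^2=\langle|G'(\phi)|^2\rangle.\tag{18}
$$

For a vector, the longitudinal polarization satisfies $m_\phi\epsilon_L^\mu=k^\mu+\mathcal O(m_\phi^2/\omega)$. Up to a phase, its vertex is Eq. (17) with $f'=0$ and $G'=g$, so the same formulas apply.

Since $\frac12{\rm Tr}\,M_e^\dagger M_e\ge|f'|^2+|G'|^2k^2$ and $m_\phi\ll\Omega$, Eq. (15) gives

$$
\Gamma_{em}=\int_{\omega<\Omega}\frac{d^3k}{(2\pi)^32\omega}\,\langle\mathcal G\rangle\ \ge\ \frac{\Omega^2}{8\pi^2\Delta}\left(\lambda^2+\frac12g^2\Omega^2\right).\tag{19}
$$

Super-Kamiokande finds a lifetime per neutron above $3.6\times10^{32}$ yr at 90% CL [3]. With Eq. (8), this reads $\Gamma_{ind}+\xi\Gamma_{em}<\varepsilon_{nuc}^2/R$, where

$$
\varepsilon_{nuc}=(4.7\times10^8\ \text{s})^{-1}=1.4\times10^{-24}\ \text{eV}.
$$

Combining Eqs. (16) and (19), we obtain

$$
|S_0|^2+\varepsilon_S^2+F^2\left(\lambda^2+\frac12g^2\Omega^2\right)<\varepsilon_{nuc}^2,\qquad F=\Omega\sqrt{\frac{\xi R}{8\pi^2\Delta}}=2.9\sqrt\xi\ \text{MeV}.\tag{20}
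$$

In particular,

$$
\lambda<4.8\times10^{-31},\qquad g<6.8\times10^{-30}\ \text{GeV}^{-1}.\tag{21}
$$

### 4.2 Arbitrary coupling functions

For a linear coupling, $\varepsilon_S=\lambda\sqrt\rho/m_\phi$. No other function gives a larger mixing at the same $\lambda$. To see this, expand $f=\sum_jc_jH_j(\phi/s)$ in the orthonormal Hermite polynomials of the unit Gaussian, with $s^2=\rho/m_\phi^2$. Since $H_j'=\sqrt j\,H_{j-1}$,

$$
\varepsilon_S^2=\sum_{j\ge1}|c_j|^2\le\sum_{j\ge1}j|c_j|^2=\lambda^2\frac{\rho}{m_\phi^2}.\tag{22}
$$

This is the Gaussian Poincaré inequality [13]. Using it to eliminate $\lambda$ from Eq. (20),

$$
\varepsilon_S^2<\frac{\varepsilon_{nuc}^2}{1+m_\phi^2/m_*^2},\qquad m_*=\frac{\sqrt\rho}{F}=0.60\ \text{neV}.\tag{23}
$$

The same bound holds for several linearly coupled fields, and in particular for a complex scalar with $\mathcal B=-2$. Their emission rates add, while $|\sum_a\lambda_a\phi_a|^2\le\sum_a|\lambda_a|^2\sum_b\phi_b^2$. In that case, $\rho$ is the total density and $m_\phi$ the lightest mass.

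### 4.3 Cross-check with the deuteron

The deuteron provides an estimate that uses neither an optical potential nor Super-Kamiokande. We work at leading order in the zero-range expansion (see Ref. [14] for constant mixing) and keep only $\omega<8E_d\simeq18$ MeV, where $E_d=2.22$ MeV.

As shown in Appendix A.2, the scalar emission amplitude, normalized to the static one-body amplitude, is

$$
\frac{2}{1+\sqrt{1+\omega/E_d}}+c.\tag{24}
$$

The constant $c$ represents an arbitrary two-body $\Delta\mathcal B=2$ contact term. Because the first term depends on $\omega$, no value of $c$ can cancel the whole spectrum.

The analog of $F$ is 1.2 MeV for $c=0$, and its minimum over $c$ is 0.16 MeV. The SNO limit on the oscillation time, $1.23\times10^8$ s [15], then gives $\lambda\lesssim5\times10^{-30}$ and $\lambda\lesssim4\times10^{-29}$, respectively. Even the tuned case implies $\varepsilon_S\lesssim10^{-25}$ eV at $1\,\mu$eV.

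Range corrections are sizeable at the upper end of this energy interval. These numbers are thus only estimates, and we do not use them below.

## 5 Free neutrons

### 5.1 Arbitrary external fields

Let $\mathcal U(t,t')$ be the unitary, $\mathcal B$-conserving evolution of the particle together with the apparatus. It may include inhomogeneous and time-dependent magnetic fields, gravity, walls, decay and annihilation. For a neutron that spends a time $T$ in the apparatus, with unperturbed state $\Psi(t)$, the conversion probability is

$$
P_{n\to\bar n}=\left\|\int_0^Tdt\ \mathcal U(T,t)\,M(t)\,\Psi(t)\right\|^2.\tag{25}
$$

Here $M$ acts on the component containing a free neutron. Antineutrons that annihilate before the time $T$ are included.

Write $M=S_0+\delta M$. Since $\langle\delta M\rangle=0$, the two pieces do not interfere on average. The dark-matter induced probability $P_{DM}$ is the halo average of Eq. (25) with $M\to\delta M$.

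The state $\Psi$ does not depend on the halo field. Homogeneity, Eq. (3) and the triangle inequality then give $\langle\|\delta M\Psi\|^2\rangle\le\varepsilon^2$, with

$$
\varepsilon=\varepsilon_S+\varepsilon_X,\qquad\varepsilon_X=g\sqrt\rho\times\begin{cases}v_{DM}+v_n&\text{spin 0},\\1&\text{spin 1},\end{cases}\tag{26}
$$

to leading order in the velocities. The neutron speed is $v_n\lesssim10^{-5}$. For spin zero, we used $(\boldsymbol\sigma\cdot\nabla\phi)^2=|\nabla\phi|^2$ and the independence of $G'(\phi)$ from $\partial_\mu\phi$.

Unitarity and the Cauchy-Schwarz inequality now give

$$
P_{DM}\le T\int_0^Tdt\,\langle\|\delta M\Psi\|^2\rangle\le\varepsilon^2T^2.\tag{27}
$$

Thus even a perfectly tuned resonance can at best restore the quasi-free probability.

### 5.2 Sum rule over the dark matter mass

Equation (27) cannot be approached for many masses at once. Similar limits are known for electromagnetic axion searches [16]. To derive the one relevant here, take a real field with a linear scalar coupling. The halo is an incoherent mixture of plane waves, with a velocity distribution that does not depend on $m_\phi$.

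For a velocity $\mathbf v$ with Lorentz factor $\gamma$, define

$$
a_{\mathbf v}(m)=\int_0^Tdt\ e^{i\gamma mt}\,\mathcal U(T,t)\,e^{-i\gamma m\mathbf v\cdot\mathbf r}\,\tau\,\Psi(t),\tag{28}
$$

where $\tau$ turns a free neutron into an antineutron. Then $P_{DM}=\varepsilon_S^2\,p(m_\phi)$, where $p(m)$ is the velocity average of $\frac12\left(\|a_{\mathbf v}(m)\|^2+\|a_{\mathbf v}(-m)\|^2\right)$.

Suppose that the apparatus lies within $|\mathbf r|\le L$. Restrict to $|m|\le m_1$, and let $k_1$ be the largest value of $\gamma m_1|\mathbf v|$. Expand the spatial exponential in Eq. (28). Its $j$th term is $(-i\gamma m)^j/j!$ times the Fourier transform of a function supported in $[0,T]$, with norm at most $(|\mathbf v|L)^j$.

By Plancherel's theorem, the norm of this term in $L^2([-m_1,m_1])$ is at most $\sqrt{2\pi T}\,(k_1L)^j/j!$. Summing these norms, squaring and averaging over $\mathbf v$,

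$$
\int_0^{m_1}dm\ p(m)\le\pi T\,e^{2k_1L}.\tag{29}
$$

The constant $\pi$ cannot be improved. For $k_1L\to0$, $\gamma\to1$ and a uniform magnetic field $B$, with splitting $\delta=2|\mu_n|B$,

$$
p(m)=\frac12\left[q(m-\delta)+q(m+\delta)\right],\qquad q(z)=\frac{4\sin^2(zT/2)}{z^2}.
$$

Now distribute $\delta$ uniformly over $[0,\delta_1]$ during the run. For $m<\delta_1$, the mean response is

$$
\frac1{2\delta_1}\int_{m-\delta_1}^{m+\delta_1}dz\,q(z)=\frac{\pi T}{\delta_1}\left[1-\mathcal O\!\left(\frac1{(\delta_1-m)T}\right)\right].\tag{30}
$$

This is flat in $m$, and it saturates Eq. (29) when $\delta_1T\gg1$.

## 6 Dark-matter induced $n-\bar n$ oscillations

Equations (21), (23) and (26) together give the limits announced in Eq. (1).

To see what they mean in practice, consider $N_n=10^{22}$ neutrons, each observed for $T=0.1$ s with perfect efficiency. The figure of merit $N_nT^2=10^{20}$ s$^2$ is more than two thousand times that of the ILL search. The NNBAR project aims at a gain of about a thousand [17]. By Eq. (27), the expected number of dark-matter induced antineutrons is $N_{\bar n}\le\varepsilon^2N_nT^2$.

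The results are collected below. For a linear coupling, the amplitude used in Ref. [1] is $\varepsilon_0=\sqrt2\,\varepsilon$.

| Scenario | Ref. [1] | Limit on $\varepsilon$ (eV) | Limit on $N_{\bar n}$ |
|---|---|---|---|
| Scalar, $m_\phi=1\,\mu$eV | $\varepsilon_0\lesssim10^{-15}$ eV | $8.4\times10^{-28}$ | $2\times10^{-4}$ |
| ALP, pseudoscalar or derivative | left open | $1.5\times10^{-44}$ | $6\times10^{-38}$ |
| Vector | not considered | $1.2\times10^{-41}$ | $4\times10^{-32}$ |
| QCD axion | $\varepsilon_0\lesssim10^{-36}$ eV | $4.5\times10^{-43}$ | $5\times10^{-35}$ |

### 6.1 Axion-like particles and vectors

The limits on these couplings do not depend on the mass. They hold even when every axionless $\Delta\mathcal B=2$ term vanishes, which is the ALP scenario left open in Ref. [1].

They are also insensitive to assumptions 2 and 3. To allow a single event, the detected emission rate would have to be more than thirty orders of magnitude below our lower bound.

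### 6.2 The QCD axion

The baryonic axion models of Ref. [1] have $S=m_Se^{ia/v}$ and $P=m_P^*e^{ia/v}$. Thus $\lambda=|m_S|/v$ and $g=|m_P|/(2m_nv)$.

Since $\langle|S|^2\rangle=|m_S|^2$, Eq. (20) requires $|m_S|<\varepsilon_{nuc}$. With $m_af_a=5.7\times10^{15}$ eV$^2$ [18], Eq. (22) gives

$$
\varepsilon_S<\varepsilon_{nuc}\,\frac{\sqrt\rho}{m_av}=4.3\times10^{-43}\ \text{eV}\times\frac{f_a}{v}.\tag{31}
$$

Adding $\varepsilon_X$ gives the entry in the table, for $v\ge f_a$ and arbitrary Majorana masses and phases.

The estimate of Ref. [1] was made at $m_S=0$. There we obtain $\varepsilon<1.5\times10^{-44}$ eV, and $|m_P|/m_n<1.4\times10^{-17}$ for $v=10^{12}$ GeV. Both are nearly eight orders of magnitude below the values quoted there. Axionless dinucleon decays, which $m_P$ also induces [10], should strengthen these limits further.

### 6.3 Scalars and the remaining window

For any coupling function $f$, Eqs. (23) and (27) give

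$$
N_{\bar n}<\frac{460}{1+m_\phi^2/m_*^2}.\tag{32}
$$

This is below one for $m_\phi>13$ neV, even if the mass is known in advance and the magnetic field is perfectly tuned. At $1\,\mu$eV, the same conclusion holds for any acceptance $\xi>2\times10^{-4}$. In the parametrization $\lambda\sim(\Lambda_{QCD}/\Lambda_{\Delta\mathcal B=2})^6$ of Ref. [1], Eq. (21) requires $\Lambda_{\Delta\mathcal B=2}\gtrsim30$ TeV.

Below 13 neV a signal is not excluded, but the mass has to be found. For a given run plan, let $\Sigma$ be the set of masses at which some allowed linear coupling gives $N_{\bar n}\ge1$. On $\Sigma$, the response averaged over the run satisfies $p\ge1/(N_n\varepsilon_{nuc}^2)$. Equation (29) then bounds the total length of this set:

$$
|\Sigma|\le\pi\,\varepsilon_{nuc}^2\,N_nT\,e^{2k_1L}<1.0\times10^{-11}\ \text{eV}.\tag{33}
$$

We used $m_1=13$ neV, halo speeds below $3\times10^{-3}$ and $L=100$ m, for which $e^{2k_1L}=1.04$. No scanning strategy can therefore cover more than a thousandth of the length of the remaining interval.

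By Eq. (30), a uniform sweep with $\delta_1\simeq\pi\varepsilon_{nuc}^2N_nT=9.4\times10^{-12}$ eV attains this bound to within a few percent. Such masses are far below $m_*$, so Eq. (23) allows $\varepsilon_S\simeq\varepsilon_{nuc}$. The corresponding magnetic field runs from zero to about 80 $\mu$T.

## 7 Conclusion

The obstruction found in Ref. [1] for the QCD axion extends to light bosonic dark matter with the couplings of Eq. (2). Under the assumptions of Sec. 2.3, we have established three results.

- The rate at which a nucleus emits the dark particle has a lower bound, Eq. (19). It holds for a wide class of optical potentials and arbitrary spin-zero coupling functions, and it also covers vectors.
- Pseudoscalar, derivative and vector couplings cannot give observable free oscillations anywhere in the mass range considered. Scalar couplings cannot do so above 13 neV at next-generation exposures. This closes the proposed $\mu$eV resonance for every magnetic field configuration.
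- For lighter, linearly coupled scalars, the range that can be scanned obeys the sharp bound of Eq. (33). A sweep over fields comparable to the Earth's already attains it.

Several questions remain open.

- A detector simulation would determine $\xi$. Including boson energies above 100 MeV, and solving Eq. (6) for a fitted potential, would lower $m_*$ and narrow the scalar window.
- Many-body operators were examined only at leading order in the deuteron. A systematic treatment matters mainly for the precise edge of that window.
- Locality can fail if the transition passes through a neutral fermion nearly degenerate with the neutron, as in the mirror-neutron mechanism of Ref. [19]. Such models are not covered here, nor is dark matter of higher spin.

## A Appendices

### A.1 Oscillator integrals

The spatial orbitals are $\psi_s=\pi^{-3/4}e^{-x^2/2}$ and $\psi_{p,j}=\sqrt2\,x_j\psi_s$. Their mean density is $h/(4\pi^{3/2})$. The overlap is

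$$
\overline{\langle\eta_i|\psi_i\rangle}=\int\frac{d^3x}{4\pi^{3/2}}(1+2x^2)e^{-3x^2/2}=\frac34\left(\frac23\right)^{3/2}=\frac1{\sqrt6}.\tag{34}
$$

Write $[w]=\pi^{-3/2}\int d^3x\,e^{-x^2}w(x)$, so that $\overline{\langle\eta_i|w|\eta_i\rangle}=\frac14[hw]$. The moments needed to integrate Eq. (13) are

$$
[x^2]=\frac32,\qquad[x^4]=\frac{15}4,\qquad\frac{[h]}4=\frac5{16\sqrt2}<0.221,\qquad[hx^2]=\frac{21}{16\sqrt2}<0.929.\tag{35}
$$

For the second term of Eq. (11), the sum over the four spatial orbitals is

$$
\sum|\nabla_x\eta|^2=\pi^{-3/2}(6-4x^2+8x^4)e^{-2x^2}\le\pi^{-3/2}(6+4x^2)\,h\,e^{-x^2}.\tag{36}
$$

The closed shells are isotropic, so $k_ak_b$ can be replaced by $k^2\delta_{ab}/3$ under the integral. Therefore

$$
\overline{\left\|W^{-1/2}\,\frac{\mathbf k\cdot\mathbf p}{m_n}\,\eta_i\right\|^2}\le\frac{k^2\omega_0}{3m_n}\,\frac{[6+4x^2]}{4W_1}=\frac{k^2\omega_0}{m_nW_1}.\tag{37}
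$$

Equations (13), (35) and (37) give Eq. (14).

### A.2 Deuteron integrals

At zero range, the deuteron wavefunction is proportional to $e^{-\kappa r}/r$, with $\kappa^2=m_nE_d$. After the emission, the $\bar np$ Green function is proportional to $e^{-y\kappa r}/r$, with $y=\sqrt{1+\omega/E_d}$. Recoil and the phase $e^{-i\mathbf k\cdot\mathbf r/2}$ are negligible for $\omega<8E_d$.

The amplitude for the pair to reach $r=0$ and annihilate is then proportional to

$$
\int d^3r\,\frac{e^{-(1+y)\kappa r}}{r^2}=\frac{4\pi}{(1+y)\kappa}.
$$

Dividing by its value at $y=1$ gives the first term of Eq. (24). Contact amplitudes into final states orthogonal to that of the one-body process only add to the rate.

The analog of $F^2$ is

$$
F_d^2=\frac1{4\pi^2}\int_0^{8E_d}\omega\,d\omega\left|\frac2{1+y}+c\right|^2=\frac{E_d^2}{4\pi^2}\left(16\ln2+\frac{112}3\,{\rm Re}\,c+32|c|^2\right).\tag{38}
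$$

The bracket equals 11.09 at $c=0$. Its minimum is $16\ln2-98/9=0.201$, reached at $c=-7/12$. These give the two values quoted in Sec. 4.3.
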